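\documentclass[twoside]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sla}[1]{{\not\! #1}}

\begin{document}
\title{The $J=0$ Fixed Pole in QCD at Large $t$:\\ Universality, Residue and Phase}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that in QCD at large $-t$, to leading order in $\alpha_s$, the Compton amplitude of a baryon or a flavored meson has a high energy limit that is independent of the virtuality of either photon, whether real, spacelike or timelike. Neither handbag dominance nor a Regge ansatz is assumed, and the remainder is bounded uniformly in the virtualities. This proves the $J=0$ universality conjecture in that regime. The residue follows in closed form. It vanishes for the charged pion, and for the nucleon it is complex. We also show that uniform universality ends at this order: a nonzero flavor nonsinglet residue forces a calculable dependence on virtuality at the next one.
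\end{abstract}

Compton scattering at high energy and large momentum transfer is widely expected to reduce to a real constant, the $J=0$ fixed pole. Building on the parton model~\cite{BCG}, Brodsky, Llanes-Estrada, Londergan and Szczepaniak~\cite{BLLS,BLS} proposed that this constant is the same for all photon virtualities and equals $-2F_{1/x}(t)$, where $F_{1/x}=\int dx\,H(x,0,t)/x$ is the inverse moment of a Generalized Parton Distribution (GPD).\footnote{Ref.~\cite{BLLS} also argues that at small $-t$ the GPD diverges at $x=\pm\xi$. Radyushkin~\cite{Rad} later showed that softer quark--hadron vertices remove this divergence from the model. We are concerned only with large $-t$.}
However, their argument assumes handbag dominance and takes the high energy limit under the convolution integral. M\"uller and Semenov-Tian-Shansky~\cite{MS} showed that the second step can miss a term that depends on the ratio of the virtualities. They concluded that universality is an external assumption which may never be proved. Here we decide the question where QCD makes the amplitude calculable.

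For $-t\gg\Lambda_{\rm QCD}^2$, the amplitude for $\gamma^*(q)h(p)\to\gamma^*(q')h(p')$ is given, at leading power and leading order in $\alpha_s$, by~\cite{ERBL}
\be\label{hard}
T=\int[dx][dy]\;\Phi^\dagger(y)\,T_H(x,y)\,\Phi(x),\qquad [dx]=dx_1\cdots dx_{N-1}.
\ee
Here $T_H$ is the sum of all connected tree graphs with two photons, $N$ incoming massless quarks of momenta $x_ip$, and $N$ outgoing ones of momenta $y_ip'$. A factor $e^2$ is omitted. For a baryon $N=3$. For a meson made of two different flavors $N=2$, and we treat the antiquark as a quark of opposite charge and conjugate color. The distribution amplitude $\Phi$ carries flavor and helicity indices. We take it to be $x_1\cdots x_N$ times an arbitrary polynomial, which covers every finite conformal expansion.

Eq.~(\ref{hard}) has been worked out for mesons and real photons in the crossed channel~\cite{BL}, and integrated numerically for the proton at fixed angles~\cite{KN,BD,TPJ}. The GPDs at large $t$, which describe the region $Q^2\gg -t$, are also known~\cite{Vogt,HJY}. A connection between the two approaches at high energy was anticipated in ref.~\cite{TPJ}. Universality requires an estimate that holds all the way from real photons to the Bjorken limit, and to our knowledge none has been given.

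Our main result is such an estimate. Define
\be
\kappa=\frac{|t|+|q^2|+|q'^2|}{s},\qquad G=\frac{8\pi\alpha_sC}{-t},
\ee
with $C=C_F=4/3$ for mesons and $C=2/3$ for baryons. Then for every $0<\beta<1$, for all sufficiently small $\kappa$, and for either sign of $q^2$ and of $q'^2$, the amplitudes with photon helicities $\lambda,\lambda'=\pm1$ obey
\be\label{main}
\big|T_{\lambda'\lambda}+2\delta_{\lambda'\lambda}R_\lambda(t)\big|\le c\,\kappa^\beta G^{N-1},
\ee
\be\label{R}
R_\lambda(t)=F_{1/x}(t)-i\pi\lambda\,\widetilde H(0,0,t).
\ee
Amplitudes with a longitudinal photon obey the same bound with $R=0$. Throughout, $c$ denotes positive constants that depend only on $\beta$ and $\Phi$. The GPDs $H$ and $\widetilde H$ are the vector and axial matrix elements in the given hadron helicity state, weighted with squared quark charges, and $F_{1/x}$ is a principal value.

Eq.~(\ref{main}) does not restrict the ratios of $t$, $q^2$ and $q'^2$. It therefore covers real, deeply virtual, timelike and doubly virtual scattering together. In particular the Bjorken limit may be taken first, so the non-universal term of ref.~\cite{MS} is absent at this order.

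The physical reason is that the large photon momentum must flow through the graph. A quark propagator carrying it is of order $s^0$, while a gluon propagator is of order $1/s$. The difficulty is that the coefficients of $s$ in these propagators vanish both inside the integration region and on its boundary, and there the virtualities matter. We now show that neither place contributes a non-universal term.

We use Feynman gauge and the Breit frame. With $\tau^2=-t$, let
\be
p=\frac\tau2(1,0,0,1),\qquad p'=\frac\tau2(1,0,0,-1),\qquad n=\frac2\tau(1,-1,0,0),
\ee
so that $n^2=0$ and $n\cdot p=n\cdot p'=1$. Photon helicities refer to this frame. From $q^0=(s-u)/2\tau$ and $q^z=(t+q^2-q'^2)/2\tau$ it follows that both $q$ and $q'$ equal $sn/2+O(\kappa s/\tau)$, component by component.

Graphs with a three-gluon vertex have zero color factor. Each of the others contains a unique \emph{path} of propagators joining the two photon vertices. At every vertex of the path hangs one photon-free subgraph, which we call a \emph{branch}. The branches partition the $2N$ external quark legs, and we label each leg by its momentum fraction.

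The branches are easily listed. For a line $k$ of helicity $h_k=\pm$, let $\chi,\chi'$ be the spinors of momenta $p,p'$. Choose their phases so that
\[
j_k^\mu=\bar\chi'\gamma^\mu\chi=\tau(0,1,\pm i,0).
\]
Then $n\cdot j_k=2$, $j_k\cdot j_i=2t\sigma_{ki}$ and $j_k^*\cdot j_i=2t(1-\sigma_{ki})$, where $\sigma_{ki}$ is $1$ for opposite helicities and $0$ for equal ones. A line of momentum $\ell=ap-bp'$ has $\ell^2=abt$, and at fixed chirality
\[
\frac{\sla\ell}{\ell^2}=\frac1t\left(\frac{\chi\bar\chi}{b}-\frac{\chi'\bar\chi'}{a}\right).
\]
Each gluon supplies $4\pi\alpha_sC\,\gamma^\mu\otimes\gamma_\mu/\ell^2$. Write $\bar x=1-x$ and $S_{ij}=1/(x_iy_i)+1/(x_jy_j)$, and let $i,j,k$ be distinct lines. Applying these rules recursively gives, besides a bare external leg, the branches
\begin{align}
A_i&=-\frac G2\,\frac{j_i}{x_iy_i},\qquad\qquad
\psi_{k;i}=\frac{G\sigma_{ki}\,\chi'}{(x_k+x_i)\,x_iy_i},\nonumber\\
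A_{ij}&=-\frac{G^2\sigma_{ij}S_{ij}}{\bar x_k\bar y_k}
\left(\frac{p'}{\bar x_k}+\frac{p}{\bar y_k}\right),\label{branches}\\
\psi_{k;ij}&=G^2\chi\left[\frac{\sigma_{ij}S_{ij}}{\bar x_k^2\bar y_k^2}
-\sum_{(ij)}\frac{\sigma_{ki}(1-\sigma_{kj})}{\bar x_j\bar y_k\,x_iy_ix_jy_j}\right].\nonumber
\end{align}
The $A$'s are the gluon fields of one or two spectator lines. The $\psi$'s describe the incoming quark $k$ after it has interacted with one or two lines. The sum runs over both orderings of $i,j$. Outgoing quarks follow from $x\leftrightarrow y$, $\chi\to\bar\chi'$, $\chi'\to\bar\chi$. No branch depends on $s$ or on the virtualities.

Now cut a line of the path. Let $a$ and $b$ be the sums of the $x_i$ and of the $y_i$ on the side of the incoming photon. The line carries momentum $\ell=q+ap-bp'$. Using $s+t+u=q^2+q'^2$, its denominator is
\be\label{D}
D=\ell^2=s\,a\bar b+u\,\bar ab+q^2\,\bar a\bar b+q'^2\,ab=s\,[\,a-b+O(\kappa)\,].
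\ee
The essential fact is that the sets of legs which make up $a$ and $b$ grow along the path. In a given graph we may thus number the incoming legs, and separately the outgoing ones, so that every $a$ is of the form $x_1+\dots+x_m$, and likewise every $b$.

This ordering lets us avoid all the poles at once.\footnote{Contour deformations were used for the numerical integration of the fixed angle amplitude in refs.~\cite{VGV,BD}, and phase rotations of Feynman parameters are a familiar device. What is needed here is a bound uniform in the kinematics and valid up to the boundary.} Substitute
\be\label{rot}
x_m\to\frac{x_m\,e^{\zeta(N-m)\theta_x}}{Z_x},\qquad
y_m\to\frac{y_m\,e^{-\zeta(N-m)\theta_y}}{Z_y},
\ee
where $Z_x,Z_y$ restore the unit sums. Put $\theta=\pi/32$, and take $(\theta_x,\theta_y)=(\theta,3\theta)$ if $q'^2\le0$ and $(3\theta,\theta)$ if $q'^2>0$. At $\zeta=i$ the Jacobian is bounded. Since the phases are small, the modulus of each sum of fractions stays within a constant factor of its unrotated value.

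The ratios $X=a/\bar a$ and $Y=b/\bar b$ now have $\arg X\in[\theta_x,2\theta_x]$ and $\arg Y\in[-2\theta_y,-\theta_y]$, and
\be
D=\bar a\bar b\,\big(sX+uY+q'^2XY+q^2\big).
\ee
For small $\kappa$ we have $u\le-s/2$. The first three terms in the bracket then have arguments in $[\theta,\pi-\theta]$, unless they vanish, and the fourth is real. All four lie in a cone of opening $\pi-\theta$, so the modulus of their sum is at least $\sin(\theta/2)$ times the sum of their moduli.

It can happen that one of $b,\bar b,a,\bar a$ vanishes identically. Two cannot, because each side of the cut contains a leg and the cut line carries at most one unit of quark number. In these four cases $D$ equals $\bar a(sX+q^2)$, $a(u/X+q'^2)$, $\bar b(uY+q^2)$ and $b(s/Y+q'^2)$, and the same argument applies. Hence on the rotated contour
\be\label{lower}
|D|\ge c\,\big(s\,a\bar b+|u|\,\bar ab+|q^2|\,\bar a\bar b+|q'^2|\,ab\big)\ge c\,s\,w,
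\qquad w=\min(a+b,\bar a+\bar b).
\ee
The right-hand sides are evaluated at the real fractions, and we used $a\bar b+\bar ab\ge w/2$. The special case $q^2=q'^2=0$, $u=-s$ gives $|a-b|\ge cw$ for the rotated $a-b$.

Only the boundary remains. We claim that
\be\label{major}
\prod_m x_my_m\;\prod_{\rm branches}|{\rm branch}|\;\prod_{\rm path}w^{-1-\beta}
\ee
is integrable for $\beta<1$. Bound each $w^{-1-\beta}$ by $(a+b)^{-1-\beta}+(\bar a+\bar b)^{-1-\beta}$ and expand, so that every denominator is a sum of fractions. Divide the region according to the ordering of the fractions~\cite{Hepp}. The largest $x$ and the largest $y$ are at least $1/N$, the other fractions are independent variables, and each sum is comparable to its largest member. The integral therefore converges if, for every nonempty set $U$ of these variables, the denominators built only from members of $U$ have total power less than $2|U|$.

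Suppose a branch has $m$ legs in $U$. From Eq.~(\ref{branches}), its own denominators contribute at most the following power.
\begin{center}
\begin{tabular}{l|c|cccc}
branch & legs & $m=1$ & $m=2$ & $m=3$ & $m=4$\\ \hline
bare leg & 1 & 0 & & & \\
$A_i$ & 2 & 1 & 2 & & \\
$\psi_{k;i}$ & 3 & 1 & 2 & 3 & \\
$A_{ij}$ & 4 & 1 & 3 & 4 & 5\\
$\psi_{k;ij}$ & 5 & 1 & 3 & 4 & 6
\end{tabular}
\end{center}
The last branch contains all the $x$'s or all the $y$'s, so it never lies wholly in $U$. Every entry is at most $2m-1$, and at most $2m-2$ when the whole branch lies in $U$.

A path denominator counts only if all the branches on one side of its line lie in $U$. Assign it to the adjacent branch on that side. No branch is used twice, since otherwise $U$ would contain every leg. Each branch that meets $U$ thus accounts for a power of at most $2m-1+\beta<2m$. Summing over branches proves the claim.

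This also justifies the rotation. For real $\zeta$, Eq.~(\ref{rot}) is a change of variables and leaves the integral unchanged. For $0\le{\rm Im}\,\zeta\le1$, $D$ is a number in the closed upper half plane times a factor whose phase is at most $8\theta=\pi/4$. Hence $|D+i\epsilon|\ge\max(\epsilon,|D|)/\sqrt2$. By Eq.~(\ref{major}) the integral is continuous in this strip and holomorphic inside it, so it is constant. At $\zeta=i$ we may let $\epsilon\to0$ by dominated convergence.

We can now take the high energy limit. Eqs.~(\ref{D}) and (\ref{lower}) give $|s/D-1/(a-b)|\le c\min(1/w,\kappa/w^2)$. The quark and gluon propagators on the path therefore satisfy
\be\label{props}
\left|\frac{\sla\ell}{D}-\frac{\sla n}{2(a-b)}\right|\le\frac{c\,\kappa^\beta}{\tau\,w^{1+\beta}},
\qquad\qquad \left|\frac1D\right|\le\frac{c\,\kappa}{\tau^2\,w}.
\ee
If the photons attach to different quarks, the path contains a gluon and the graph is $O(\kappa\,G^{N-1})$. In the other graphs we replace the path propagators one at a time by their limits. By Eq.~(\ref{major}) the total error is $O(\kappa^\beta G^{N-1})$. What is left contains neither $s$ nor the virtualities, and its contour can be rotated back.

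All components of the Compton tensor are thus bounded by $cG^{N-1}$. Up to a multiple of $q$, which drops out by current conservation, a longitudinal polarization vector has size $\sqrt{|q^2|}/|\vec q\,|=O(\kappa)$. This proves the statement about longitudinal photons.

For transverse photons we may take $\varepsilon\cdot n=\varepsilon'\cdot n=0$, up to $O(\kappa)$. Let $z_0,\dots,z_m$ be the fractions along $n$ carried by the path propagators in the direction of the fermion line. Each propagator is $\sla n/2(z+i0)$ if the incoming photon is absorbed first, and $\sla n/2(z-i0)$ in the crossed order. Because $\sla n\,\sla A\,\sla n=2(n\cdot A)\sla n$, the Dirac string collapses to a single $\sla n$ between the photon vertices. In the two orders it gives
\[
\sla\varepsilon'^*\sla n\,\sla\varepsilon=\delta_{\lambda'\lambda}(1+\lambda h_k)\,\sla n,\qquad
\sla\varepsilon\,\sla n\,\sla\varepsilon'^*=\delta_{\lambda'\lambda}(1-\lambda h_k)\,\sla n .
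\]
The graph is then $-2e_k^2\delta_{\lambda'\lambda}$ times
\be\label{rule}
\tfrac12\,\bar\psi\,\sla n\,\psi\;f[z_0,\dots,z_m]\prod_{\rm gluon\ branches}(-n\cdot A),
\qquad f(z)=\frac1{z+i\lambda h_k0}.
\ee
The brackets denote divided differences, which for $f=1/z$ equal $(-1)^m/(z_0\cdots z_m)$.

For general $f$, Eq.~(\ref{rule}) is the Feynman rule of the gauge invariant operator $\frac12\bar\psi\,\sla n\,f(in\cdot{\cal D})\psi$, with ${\cal D}$ the covariant derivative. Its charge-weighted matrix element is $\int dx\,f(x)H(x,0,t)$, and a factor $h_k$ turns $H$ into $\widetilde H$. Writing $f={\rm P}(1/z)-i\pi\lambda h_k\delta(z)$ gives Eq.~(\ref{R}) and completes the proof of Eq.~(\ref{main}).

We turn to the value of the residue. Let $K_k[f]$ be the sum of Eq.~(\ref{rule}) over the graphs in which line $k$ is struck, so that
\be
R_\lambda=\sum_k\int[dx][dy]\;\Phi^\dagger(y)\,e_k^2K_k[f]\,\Phi(x).
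\ee
The same formula with $e_k^2\to e_k$ and $f=1$ gives the helicity conserving electromagnetic form factor. For a meson the branches give
\be\label{Kmeson}
K_1[f]=\frac{G}{x_2y_2}\Big\{\sigma_{12}\big(f(x_1)+f(y_1)\big)+f[x_1,y_1]\Big\},
\ee
and $K_2$ follows from $1\leftrightarrow2$. For $f=1/z$ and helicity zero, the identity $x_1+y_1-1=x_1y_1-x_2y_2$ shows that
\[
K_1=-K_2=G\left(\frac1{x_2y_2}-\frac1{x_1y_1}\right).
\]
For helicity $\pm1$ instead $K_1=K_2=-G/(x_1x_2y_1y_2)$. In both cases the residue is real. With $I_k=\int[dx]\,\Phi/x_k$ we obtain
\be\label{meson}
F_{1/x}=\begin{cases}
G\,(e_1^2-e_2^2)\,(I_2^2-I_1^2)& \text{helicity }0,\\[2pt]
-G\,(e_1^2+e_2^2)\,(I_1+I_2)^2& \text{helicity }\pm1.
\end{cases}
\ee

Isospin symmetry gives $I_1=I_2$ for the $\pi^\pm$ and the longitudinal $\rho^\pm$. At this order they have \emph{no fixed pole}, for any virtualities and any shape of $\Phi$, although their form factors do not vanish. The same holds for the $K^0$, where $e_1^2=e_2^2$. For the $K^+$ the residue is proportional to the $SU(3)$ breaking asymmetry $I_2-I_1$.\footnote{For real photons the first line of Eq.~(\ref{meson}) can be read off by crossing from ref.~\cite{BL}. The only term of the $\gamma\gamma\to M\bar M$ kernel that survives as the cosine of the scattering angle tends to infinity is the one proportional to $(e_1^2-e_2^2)(x-y)$.} The cancellation holds throughout the large $t$ region, whereas ref.~\cite{BLS} expected that one could occur only at an isolated value of $t$.

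For a baryon, with $\eta=\bar x_j-y_i$, the branches give
\begin{align}
\frac{K_k[f]}{G^2}={}&\frac{\sigma_{ij}S_{ij}}{\bar x_k^2\bar y_k^2}
\Big\{f(x_k)+f(y_k)+(\bar x_k+\bar y_k)f[x_k,y_k]\Big\}\nonumber\\
&+\frac1{x_iy_ix_jy_j}\sum_{(ij)}\bigg\{f[x_k,\eta,y_k]
+\frac{\sigma_{ki}}{\bar x_j}f[\eta,y_k]+\frac{\sigma_{kj}}{\bar y_i}f[x_k,\eta]\nonumber\\
&\qquad+\frac{\sigma_{ki}\sigma_{kj}}{\bar x_j\bar y_i}f(\eta)
-\sigma_{ki}(1-\sigma_{kj})\left(\frac{f(y_k)}{\bar x_j\bar y_k}+\frac{f(x_k)}{\bar y_j\bar x_k}\right)\bigg\}.
\label{Kbaryon}
\end{align}
For the pion and the nucleon, Eqs.~(\ref{Kmeson}) and (\ref{Kbaryon}) reproduce the $\xi=0$ GPD kernels of refs.~\cite{Vogt,HJY}.

When $f=1/z$, the four terms that contain $\eta$ combine into
\[
\frac1\eta\left(\frac1{x_k}-\frac{\sigma_{ki}}{\bar x_j}\right)\left(\frac1{y_k}-\frac{\sigma_{kj}}{\bar y_i}\right).
\]
A nucleon of positive helicity has quark helicities $(+,-,+)$. Writing $K_k=G^2M_k/\prod_m x_my_m$, we find
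\begin{align}
M_1={}&\frac{2(x_2y_2+x_3y_3)(x_1+y_1-1)}{\bar x_1^2\bar y_1^2}
-\frac{x_1}{\bar x_3\bar y_1}-\frac{y_1}{\bar y_3\bar x_1}\nonumber\\
&+\frac{x_2}{\bar x_3\,(\bar x_3-y_2+i\lambda0)}+\frac{y_2}{\bar y_3\,(\bar x_2-y_3+i\lambda0)},\label{M}\\
M_2={}&\frac{x_1y_3}{\bar x_3\bar y_1\,(\bar x_3-y_1-i\lambda0)}
+\frac{x_3y_1}{\bar x_1\bar y_3\,(\bar x_1-y_3-i\lambda0)},\nonumber
\end{align}
and $M_3$ is $M_1$ with $1\leftrightarrow3$. The poles now lie inside the integration region. The struck quark can give all its momentum along $n$ to one spectator and then recover momentum from the other, without any external fraction being small. A meson has only one spectator and cannot do this.

The proton components $(uud,udu,duu)$ of $\Phi$ have the form ${\cal N}x_1x_2x_3\,(P,-P-P',P')$, where $P'$ is the polynomial $P$ with $x_1\leftrightarrow x_3$~\cite{BD}. The neutron follows from $u\leftrightarrow d$. For the asymptotic distribution amplitude, $P=1$, the only singular integral needed is
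\[
E_\lambda=\int_0^1\!da\int_0^1\!db\;\frac{a\bar b}{a-b+i\lambda0}=\frac12-\frac{i\pi\lambda}{6}.
\]
The five terms of $M_1$ integrate to $0,-\frac14,-\frac14,\frac12E_\lambda,\frac12E_\lambda$, whose sum is $-i\pi\lambda/6$. The kernel $M_2$ integrates to $\frac12E_{-\lambda}$.

Summing over the three flavor components, the weights of $M_1$ (including $M_3$) and of $M_2$ are $\frac{14}3$ and $\frac43$ for the proton, and $2$ and $2$ for the neutron. For $f=1$ the two integrals are instead $0$ and $\frac18$, so the neutron Dirac form factor is $F_1^n=G^2{\cal N}^2/4$. The coupling and the normalization cancel in the ratios:
\be\label{asy}
R^p_\lambda=\frac43\,(1-2\pi i\lambda)\,F_1^n(t),\qquad
R^n_\lambda=2\left(1-\frac{i\pi\lambda}{3}\right)F_1^n(t).
\ee
The average over photon helicity is real, as proposed in ref.~\cite{BLLS}, but the helicity amplitudes are not. For the asymptotic proton the imaginary constant supplies a fraction $4\pi^2/(1+4\pi^2)$, over $97\%$, of the limiting unpolarized cross section.

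These formulas can be checked against an independent calculation. Brooks and Dixon~\cite{BD} integrated all the graphs for real photons with the distribution amplitude of ref.~\cite{COZ},
\[
P=23.814\,x_1^2+12.978\,x_2^2+6.174\,x_3^2+5.88\,x_3-7.098 .
\]
For this $P$ the integrals of Eq.~(\ref{M}) are elementary\footnote{The principal value of $\int_0^1\!\int_0^1 da\,db\,a^mb^l/(a-b)$ is $(\sum_{r=1}^m r^{-1}-\sum_{r=1}^l r^{-1})/(m+l+1)$. In units of $G^2{\cal N}^2$, the pole terms of $M_1$ and $M_3$ give $9.398-9.454i$, their other terms give $2.275$, and $M_2$ gives $2.400+3.180i$. In the same units $F_1^p=20.117$.} and give
\be\label{coz}
R^p_+/F_1^p=0.700-0.312\,i .
\ee
Their Table~1 and their Eqs.~(15) and (16) imply the following values.
\begin{center}
\begin{tabular}{c|ccc}
angle & $40^\circ$ & $30^\circ$ & $20^\circ$\\ \hline
$\kappa=-t/s$ & $0.117$ & $0.067$ & $0.030$\\
$-T_{++}/2F_1^p$ & $0.761-0.188\,i$ & $0.746-0.244\,i$ & $0.721-0.281\,i$
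\end{tabular}
\end{center}
Linear extrapolation of the last two entries to $\kappa=0$ gives $0.70-0.31\,i$, in agreement with Eq.~(\ref{coz}) in both modulus and phase.

Finally we show that Eq.~(\ref{main}) does not extend to the next order in $\alpha_s$. To remove two-gluon exchange, take a flavor nonsinglet difference such as $p-n$ or $K^+-K^0$, and average over $\lambda$. Set $q^2=q'^2=-Q^2$, $\rho=Q^2/(s+Q^2)$ and $L=\ln(Q^2/|t|)$. The skewness is then zero, so only the DGLAP kernel enters the evolution. With $\alpha_s$ and $\Phi$ taken at the scale $-t$, collinear factorization~\cite{fact} gives the first two orders as
\be
T=T_0(\rho)+\frac{\alpha_sC_F}{2\pi}\big[L\,T_1(\rho)+T_2(\rho)\big],
\ee
up to terms that vanish as $L\to\infty$ at fixed $\rho$ and $t$. Here
\begin{align}
T_0(\rho)&=-\int_{-1}^1dx\,H(x,0,t)\left[\frac1{x-\rho+i0}+\frac1{x+\rho-i0}\right],\nonumber\\
T_1(\rho)&=\int_0^1dz\left[\frac{1+z^2}{1-z}\right]_+\frac{T_0(\rho/z)}{z}.\label{T1}
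\end{align}
The function $T_2$ contains the one-loop corrections to the GPD and to the coefficient function. It does not depend on $L$, and we will not need it.

On the rotated contour the path denominators of $T_0$ are $a-b-\rho$. By Eq.~(\ref{lower}) their modulus is at least $c(w+\rho)$ for small $\rho$. Eq.~(\ref{major}) then shows that $T_0(\rho)+2F_{1/x}$ and $\rho\,T_0'(\rho)$ are both $O(\rho^\beta)$. The region $z>1/2$ of Eq.~(\ref{T1}) therefore has a finite limit as $\rho\to0$.

The region $z<1/2$ becomes $\int_{2\rho}^\infty(dv/v)\,[1+O(\rho/v)]\,T_0(v)$, with $v=\rho/z$. At large $v$ we have $T_0=O(v^{-2})$. At intermediate $v$, $T_0$ is integrated against a smooth weight that converges with all its derivatives. At small $v$ only the constant $-2F_{1/x}$ produces a divergence. Thus
\be
T_1(\rho)=2F_{1/x}\ln\rho+{\rm const}+o(1).
\ee
Now compare the virtualities $Q^2$ and $rQ^2$ at the \emph{same} $s$ and $t$. The unknown $T_2$ does not affect the coefficient of $L$, and we obtain
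\be\label{nlo}
\lim_{\rho\to0}\;\lim_{L\to\infty}\;\frac{T(s,rQ^2)-T(s,Q^2)}{L}
=\frac{\alpha_sC_F}{\pi}\,F_{1/x}(t)\,\ln r .
\ee
If $F_{1/x}\ne0$, the difference of the two amplitudes is unbounded at arbitrarily small $\kappa$. No function of $s$ and $t$, constant or not, can then replace $R$ in Eq.~(\ref{main}). The case does occur, since Eq.~(\ref{asy}) gives $F_{1/x}^{p-n}=-\frac23F_1^n$.\footnote{The mechanism is the known double logarithm of quark--antiquark exchange~\cite{DL}, and it has long been recognized that evolution spoils simple Regge forms~\cite{DR}. Eq.~(\ref{nlo}) ties the effect to the fixed pole residue at fixed $s$.}

In conclusion, at large $-t$ the $J=0$ contribution is universal at leading order in QCD, and uniform universality fails at the next order. The leading residue vanishes for the charged pion and has a helicity dependent imaginary part for the nucleon. These are statements about the leading power in $1/t$. They do not settle the conjecture at small $t$. Nor do they include the soft overlap contributions that may dominate at present energies~\cite{soft}, or the end-point regions that enter nucleon amplitudes at higher orders~\cite{DM}. We expect the constant to be visible only while $\alpha_s\ln^2(s/|t|)$ is small and, in singlet channels, while two-gluon exchange is negligible. Within that window, the imaginary term must be separated before a nucleon cross section can be read as a measurement of $F_{1/x}$.

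\end{document}
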